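\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\def\C{\mathcal C}
\def\D{\mathcal D}
\def\S{\mathcal S}
\def\X{\mathcal X}
\def\P{\mathcal P}
\def\J{\mathcal J}
\def\K{\mathcal K}
\def\Span{\mathsf{Span}}
\def\Sect{\mathsf{Sect}}
\def\Par{\mathsf{Par}}
\def\RaPar{\mathsf{RaPar}}
\def\Total{\mathsf{Total}}
\def\ReIso{\mathsf{ReIso}}
\def\RaSur{\mathsf{RaSur}}
\def\Cat{\mathsf{Cat}}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\begin{frontmatter}
\title{Sectionable Span Categories\\ Are Split Restriction Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\footnotesize Let $\S$ be a stable system of morphisms in a category $\C$, not necessarily consisting of monomorphisms. Hosseini, Shir Ali Nasab and Tholen introduced the quotient $\Sect(\C,\S)$ of the $\S$-span category in which the morphisms of $\S$ universally become sections. They proved that a further quotient, $\Par(\C,\S)$, is a split restriction category, and asked whether $\Sect(\C,\S)$ is one itself. We show that it always is, and we describe explicitly when two spans are equal in it.

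We also prove that $\Sect$ is left 2-adjoint to the formation of total maps, with a localization of $\C$ as the unit. When $\S$ is weakly left cancellable, $\Sect(\C,\S)$ equals $\Par(\C,\S)$ and is the largest quotient of the span category that carries the expected restriction structure. In general the two categories differ, so that the left adjointness claimed for $\Par$ needs an additional hypothesis.

Finally, we obtain a universal split range category from any class $\P$ such that every morphism is a $\P$-morphism followed by an $\S$-morphism. Neither orthogonality nor pullback stability of $\P$ is needed.}
\end{abstract}
\end{frontmatter}

\section{Introduction}

The {\em restriction categories} of Cockett and Lack \cite{CL} axiomatize partial maps by assigning to each morphism an idempotent that records its domain of definition. The split ones are, up to isomorphism, the categories $\Span(\C,\S)$ of spans whose first leg lies in a stable system $\S$ of {\em monomorphisms}. Hosseini, Shir Ali Nasab and Tholen \cite{HST} investigated what remains of this correspondence for an arbitrary stable system $\S$. They constructed quotient functors
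$$\Span(\C,\S)\longrightarrow\Sect(\C,\S)\longrightarrow\Par(\C,\S),$$
where the {\em $\S$-sectionable span category} $\Sect(\C,\S)$ arises by making each span $(s,1)$ a left inverse of $(1,s)$. The natural candidate for a restriction structure on it is
\begin{equation}\label{bar}
\overline{[s,f]}=[s,s].
\end{equation}
They left undecided whether this formula is well defined, and the existence of a restriction structure on $\Sect(\C,\S)$ is Open Problem 1 of \cite{HST}; they suspected a negative answer. Their main results concern $\Par(\C,\S)$ instead. Theorem 4 of \cite{HST} shows that (\ref{bar}) makes it a split restriction category, and Theorem 6 asserts that $\Par$ is left 2-adjoint to the 2-functor $\Total$.\footnote{Statements and numbering of \cite{HST} refer to the arXiv version named in the bibliography. We have not compared it with the journal version.}

We answer the problem affirmatively: {\em for every stable system $\S$, formula {\em(\ref{bar})} makes $\Sect(\C,\S)$ a split restriction category} (Theorem \ref{main}). The proof rests on a new presentation of this category. In Section 3 we attach a split restriction category $\Span_\J(\C,\S)$ to each {\em density class} $\J\subseteq\S$, in such a way that (\ref{bar}) is visibly well defined. In Section 4 we show that the least density class $\J_0$ produces $\Sect(\C,\S)$, and we list the members of $\J_0$. In Section 5 we establish a 2-adjunction $\Sect\dashv\Total$, whose unit is the localizing functor $\C\to\C[\J_0^{-1}]$.

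Section 6 compares the two quotients. They agree under the {\em weak left cancellation condition} ($s,\,s\cdot t\in\S\Rightarrow t\in\S$). They do not agree for the fully faithful isofibrations of small categories: there $\Sect$ is a category of partial functors up to isomorphism, while $\Par$ is trivial. Hence Theorem 6 of \cite{HST} is not valid in the stated generality, and our adjunction takes its place.

For a relatively stable orthogonal factorization system $(\P,\S)$, Theorems 7 and 8 of \cite{HST} provide a further quotient $\RaPar(\C,\S)$, which is a universal split {\em range category} in the sense of Cockett, Guo and Hofstra \cite{CGH}. In Section 7 we determine exactly when $\Span_\J(\C,\S)$ is a range category. We then extend both theorems to the case that morphisms merely admit $(\P,\S)$-factorizations. In the setting of \cite{HST}, the resulting picture is
$$\Span(\C,\S)\longrightarrow\Sect(\C,\S)=\Par(\C,\S)\longrightarrow\RaPar(\C,\S),$$
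and the last functor need not be invertible. An epilogue shows that, under weak left cancellation, no quotient of $\Span(\C,\S)$ larger than $\Sect(\C,\S)$ supports (\ref{bar}).

Several of our tools have well-known antecedents. Density classes are modelled on the dense monomorphisms of a universal closure operation \cite{Johnstone} and on the classes used by B\'enabou \cite{Benabou} in his treatment of fractions. Equality of fractions ``after refinement and up to homotopy'', as in Proposition \ref{calculus}, goes back to Brown \cite{Brown}. Sorting congruences by their effect on idempotents is standard for inverse semigroups \cite{RS}. The closest later work known to us is \cite{HSTY}, which studies the quotients of span categories that are allegories.

\section{Spans, section pairs, and restriction categories}

Throughout, $\S$ is a {\em stable system} in $\C$: it contains the isomorphisms, it is closed under composition, and the pullback $f^*s$ of any $s\in\S$ along any morphism $f$ exists and lies in $\S$. For $s,t\in\S$ with a common codomain we put $s\wedge t=s\cdot s^*t=t\cdot t^*s$. As in \cite{HST}, categories may have large hom-sets.

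An {\em $\S$-span} $(s,f):A\to B$ consists of $s:D\to A$ in $\S$ and $f:D\to B$ in $\C$. A {\em 2-cell} $x:(s,f)\to(t,g)$ is a morphism with $t\cdot x=s$ and $g\cdot x=f$. Isomorphism classes of $\S$-spans, composed by pullback, form the category $\Span(\C,\S)$. In this category and in all its quotients, where the class of $(s,f)$ is written $[s,f]$, we use the notation
$$\Phi f=[1,f],\qquad\Psi s=[s,1],\qquad e_s=[s,s]=\Phi s\cdot\Psi s .$$
Thus $[s,f]=\Phi f\cdot\Psi s$, and the composition rule gives
\begin{equation}\label{rules}
e_s\cdot\Phi f=\Phi f\cdot e_{f^*s},\qquad e_s\cdot e_t=e_{s\wedge t}=e_t\cdot e_s,\qquad\Phi s\cdot e_t\cdot\Psi s=e_{s\cdot t},
\end{equation}
whenever the terms are defined.

Functors $F:\C\to\D$ and $G:\S^{\rm op}\to\D$ that agree on objects have the {\em Beck-Chevalley property} if $Gs\cdot Ff=Ff'\cdot Gs'$ for every pullback square $s\cdot f'=f\cdot s'$ with $s\in\S$. In that case $(s,f)\mapsto Ff\cdot Gs$ is a functor $\Span(\C,\S)\to\D$ \cite[Proposition 1]{HST}. We call $(F,G)$ a {\em section pair} if, in addition, $Gs\cdot Fs=1$ for all $s\in\S$. By Lemma 2 and Theorem 1 of \cite{HST}, the category
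$$\Sect(\C,\S)$$
is the quotient of $\Span(\C,\S)$ by the least congruence $\sim_{\rm a}$ that forces $\Psi s\cdot\Phi s=1$ for all $s\in\S$. The reader may take this as its definition.

\begin{definition}[\cite{CL}]
A {\em restriction category} is a category in which each $f:A\to B$ comes with $\bar f:A\to A$, subject to
$$\begin{array}{ll}
{\rm(R1)}\ \ f\cdot\bar f=f,&\qquad{\rm(R2)}\ \ \bar f\cdot\bar g=\bar g\cdot\bar f,\\[2pt]
{\rm(R3)}\ \ \overline{g\cdot\bar f}=\bar g\cdot\bar f,&\qquad{\rm(R4)}\ \ \bar g\cdot f=f\cdot\overline{g\cdot f},
\end{array}$$
whenever the composites exist. It is {\em split} if all the {\em restriction idempotents} $\bar f$ split. A {\em restriction functor} is one that preserves $\overline{(-)}$.
\end{definition}

The restriction idempotents on an object form a meet-semilattice, with $e\le e'$ meaning $e'\cdot e=e$. The {\em total} morphisms, those with $\bar f=1$, form a subcategory $\Total(\X)$ of the restriction category $\X$. Let $\ReIso(\X)$ be the class of total morphisms $m$ admitting $m^-$ with $m^-\cdot m=1$ and $m\cdot m^-=\overline{m^-}$. This {\em restricted inverse} $m^-$ is unique and is therefore preserved by restriction functors. We need the following form of Proposition 3.3 and Theorem 3.4 of \cite{CL}.

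\begin{theorem}[Cockett and Lack]\label{CLthm}
For a split restriction category $\X$, the class $\ReIso(\X)$ is a stable system of monomorphisms in $\Total(\X)$. The assignment $(m,f)\mapsto f\cdot m^-$ is an isomorphism
$$\Span(\Total(\X),\ReIso(\X))\cong\X,$$
and $\overline{f\cdot m^-}=m\cdot m^-$.
\end{theorem}

Under this isomorphism, $n^-\cdot f$ corresponds to the pullback span of $f$ and $n$. Hence, for a commutative square $n\cdot g=f\cdot m$ of total morphisms with $m,n\in\ReIso(\X)$,
\begin{equation}\label{pbcrit}
\text{the square is a pullback in }\Total(\X)\iff n^-\cdot f=g\cdot m^-.
\end{equation}

\section{The split restriction category $\Span_\J(\C,\S)$ of a density class}

We begin by axiomatizing the $\S$-morphisms that are to count as having full domain.

\begin{definition}
A class $\J\subseteq\S$ is a {\em density class} if
\begin{itemize}
\item[(D1)] $\J$ is a stable system;
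\item[(D2)] $s\cdot h\in\J$ with $s\in\S$ and $h$ arbitrary implies $s\in\J$;
\item[(D3)] $s\cdot t\in\J$ with $s,t\in\S$ implies $t\in\J$.
\end{itemize}
For $s,t\in\S$ with a common codomain we write $t\le_\J s$, or just $t\le s$, if $t^*s\in\J$.
\end{definition}

The class $\S$ is a density class, and intersections of density classes are density classes. So there is a least one, $\J_0$. For the rest of this section we fix a density class $\J$. By (D2) it contains all split epimorphisms of $\S$, and
\begin{equation}\label{le}
t\le s\iff t\cdot j\text{ factors through }s\text{ for some }j\in\J.
\end{equation}
Indeed, one may take $j=t^*s$; conversely, any such $j$ factors through $t^*s$.

The next lemma substitutes for the cancellation of monomorphisms.

\begin{lemma}\label{transport}
Let $v:D\to A$ and $r:R\to D$ be in $\S$, and let $a,b:X\to D$ satisfy $v\cdot a=v\cdot b$. If $a$ factors through $r$, then $b^*r\in\J$.
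\end{lemma}

\begin{proof}
Form the pullback
$$\xymatrix{Y\ar[r]^{q}\ar[d]_{p}\ar@{}[rd]|{\rm pb}&D\ar[d]^{v}\\X\ar[r]_{v\cdot a}&A}$$
and let $\sigma,\tau$ be the sections of $p$ with $q\cdot\sigma=a$ and $q\cdot\tau=b$. Put $\tilde r=q^*r$. Since $a$ factors through $r$, the section $\sigma$ factors through $\tilde r$. So $p\cdot\tilde r$ is a split epimorphism in $\S$ and lies in $\J$. Now (D3) gives $\tilde r\in\J$, and (D1) gives $b^*r=\tau^*\tilde r\in\J$.
\end{proof}

\begin{lemma}\label{order}
{\em(1)} The relation $\le$ is a preorder. One has $t\le s$ whenever $t$ factors through $s$, and $1\le s$ precisely when $s\in\J$.

{\em(2)} If $t\le s$, then $f^*t\le f^*s$ for all $f$ in $\C$ and $u\cdot t\le u\cdot s$ for all $u\in\S$, whenever these are defined.

{\em(3)} For composable $s,x\in\S$ one has $s\le s\cdot x$ if, and only if, $x\in\J$.
\end{lemma}

\begin{proof}
(1) Only transitivity needs an argument. Let $r\cdot j=t\cdot h$ and $t\cdot k=s\cdot g$ with $j,k\in\J$. Then $h\cdot h^*k$ factors through $k$, so $r\cdot(j\cdot h^*k)$ factors through $s$.

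(2) The morphism $(f^*t)^*(f^*s)$ is the pullback of $s$ along $f\cdot f^*t$. The latter factors through $t$, so we have a pullback of $t^*s$. The second claim is immediate from (\ref{le}).

(3) If $x\in\J$, take $j=x$ in (\ref{le}). Conversely, let $s\cdot j=s\cdot x\cdot h$ with $j\in\J$. Lemma \ref{transport}, with $v=s$, $a=x\cdot h$ and $b=j$, gives $j^*x\in\J$. As $j\cdot j^*x$ factors through $x$, (D2) gives $x\in\J$.
\end{proof}

\begin{definition}
A 2-cell $x:(s,f)\to(t,g)$ is {\em $\J$-dense} if $t\le s$. We let $\sim_\J$ be the equivalence relation on $\S$-spans generated by the $\J$-dense 2-cells.
\end{definition}

A dense 2-cell need not lie in $\S$, but every 2-cell that lies in $\J$ is dense, by (\ref{le}). Since $s\le t$ holds for any 2-cell as above, we have
\begin{equation}\label{invariant}
(s,f)\sim_\J(t,g)\ \Longrightarrow\ s\le t\text{ and }t\le s.
\end{equation}

\begin{proposition}
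The relation $\sim_\J$ is a congruence on $\Span(\C,\S)$.
\end{proposition}

\begin{proof}
Let $x:(s,f)\to(t,g)$ be dense. Composition with a span on either side induces a 2-cell between the composites. It suffices to show that this 2-cell is dense for spans of the forms $\Phi h$ and $\Psi r$. Post-composition with $\Phi h$ does not change the first legs. Pre-composition with $\Phi h$ or $\Psi r$ is covered by Lemma \ref{order}(2).

After post-composition with $\Psi r$ the first legs are $s\cdot r''$ and $t\cdot r'$, where $r'=g^*r$ and $r''=x^*r'$. We must show $t\cdot r'\le s\cdot r''$. From $t\cdot r'\le t\le s$ we obtain $j\in\J$ and $d$ with
$$t\cdot r'\cdot j=s\cdot d=t\cdot x\cdot d .$$
Lemma \ref{transport}, with $v=t$, $a=r'\cdot j$ and $b=x\cdot d$, shows that
$$k:=(x\cdot d)^*r'=d^*r''$$
lies in $\J$. Since $d\cdot k$ factors through $r''$, the morphism $t\cdot r'\cdot(j\cdot k)=s\cdot d\cdot k$ factors through $s\cdot r''$. Now (\ref{le}) applies.
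\end{proof}

We denote the quotient category by $\Span_\J(\C,\S)$.

\begin{theorem}\label{SpanJ}
In $\Span_\J(\C,\S)$ one has $\Psi s\cdot\Phi s=1$ for all $s\in\S$, and $\overline{[s,f]}=e_s$ defines a split restriction structure. Moreover,
$$e_t\le e_s\iff t\le_\J s .$$
In particular, $\Phi s$ is invertible precisely when $s\in\J$.
\end{theorem}

\begin{proof}
The composite $\Psi s\cdot\Phi s$ is represented by the kernel pair $(u,w)$ of $s$. The diagonal is a 2-cell $(1,1)\to(u,w)$, and it is dense because $u\le1$. Hence $\Psi s\cdot\Phi s=1$, and each $e_s$ is a split idempotent.

A dense 2-cell $(s,f)\to(t,g)$ is also a dense 2-cell $(s,s)\to(t,t)$, so $\overline{(-)}$ is well defined. The axioms are now checked as in \cite[Theorem 4]{HST}. For (R1), one has $[s,f]\cdot e_s=\Phi f\cdot\Psi s\cdot\Phi s\cdot\Psi s=[s,f]$. Axioms (R2) and (R3) follow from (\ref{rules}), since $[t,g]\cdot e_s$ has first leg $s\wedge t$. For (R4), put $t'=f^*t$, so that $[t,g]\cdot[s,f]$ has first leg $s\cdot t'$. Then
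$$e_t\cdot[s,f]=\Phi f\cdot e_{t'}\cdot\Psi s=\Phi f\cdot\Psi s\cdot\Phi s\cdot e_{t'}\cdot\Psi s=[s,f]\cdot e_{s\cdot t'} .$$

Finally, $e_t\le e_s$ means $e_{t\wedge s}=e_t$. This implies $t\le t\wedge s\le s$ by (\ref{invariant}). Conversely, if $t^*s\in\J$, then $t^*s$ is a dense 2-cell $(t\wedge s,t\wedge s)\to(t,t)$. The last claim is the case $t=1$, as the section $\Phi s$ is invertible exactly when $e_s=1$.
\end{proof}

The zig-zags defining $\sim_\J$ can be straightened. For parallel morphisms of $\C$, let $\simeq$ be the equivalence relation generated by
$$h\cdot a\simeq h\cdot b\quad\text{whenever }v\cdot a=v\cdot b\text{ for some }v\in\S.$$

\begin{proposition}\label{calculus}
One has $(s,f)\sim_\J(t,g)$ if, and only if, there are $k,l\in\J$ with $s\cdot k=t\cdot l$ and $f\cdot k\simeq g\cdot l$.
\end{proposition}

\begin{proof}
Each $\Phi v$ with $v\in\S$ is monic, so $\Phi$ identifies $\simeq$-related morphisms. Given $k$ and $l$, we therefore have $[s,f]=[s\cdot k,f\cdot k]=[t\cdot l,g\cdot l]=[t,g]$.

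Conversely, consider a zig-zag of dense 2-cells through spans $(s_i,f_i)$, $0\le i\le n$, from $(s,f)$ to $(t,g)$. Form the fibre product of all the $s_i$, with projections $\pi_i$. Each $\pi_i$ is a composite of pullbacks of morphisms $s_i^*s_m$, so it lies in $\J$ by (\ref{invariant}). For a 2-cell $x:(s_i,f_i)\to(s_m,f_m)$ we have $s_m\cdot x\cdot\pi_i=s_m\cdot\pi_m$, whence
$$f_i\cdot\pi_i=f_m\cdot x\cdot\pi_i\simeq f_m\cdot\pi_m.$$
Take $k=\pi_0$ and $l=\pi_n$.
\end{proof}

\section{The split restriction category $\Sect(\C,\S)$}

We now show that every section pair respects $\sim_\J$ for a suitable $\J$. The target category is arbitrary here; no restriction structure is assumed on it.

\begin{lemma}\label{key}
For a section pair $(F,G)$, the class
$$\J_F=\{s\in\S\mid F\text{ inverts every pullback of }s\}$$
is a density class, and $(s,f)\sim_{\J_F}(t,g)$ implies $Ff\cdot Gs=Fg\cdot Gt$.
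\end{lemma}

\begin{proof}
Put $\epsilon_s=Fs\cdot Gs$. The identities (\ref{rules}) hold for $F,G,\epsilon$ in place of $\Phi,\Psi,e$. Since $Fs$ is a section for $s\in\S$, it is invertible if and only if it is a split epimorphism, and also if and only if $\epsilon_s=1$.

Condition (D1) is clear. For (D2), note that $f^*(s\cdot h)$ factors through $f^*s$. If $F$ inverts the former, then $F(f^*s)$ is a split epimorphism and hence invertible.

For (D3), let $s\cdot t\in\J_F$ with $s:D\to A$ and $t$ in $\S$, and consider $f:X\to D$. Let $p:Y\to X$ and $q:Y\to D$ be the projections of the pullback of $s$ along $s\cdot f$. Let $\sigma$ be the section of $p$ with $q\cdot\sigma=f$, and put $\tilde t=q^*t$. The morphism $Fp$ is invertible because $p\in\S$ is a split epimorphism. The morphism $F(p\cdot\tilde t)$ is invertible because $p\cdot\tilde t$ is a pullback of $s\cdot t$. Thus $\epsilon_{\tilde t}=1$. As $f^*t=\sigma^*\tilde t$, we obtain
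$$F\sigma\cdot\epsilon_{f^*t}=\epsilon_{\tilde t}\cdot F\sigma=F\sigma .$$
Cancelling the section $F\sigma$ gives $\epsilon_{f^*t}=1$. So $t\in\J_F$.

Now let $x:(s,f)\to(t,g)$ be $\J_F$-dense. Both $t^*s$ and $s^*t$ lie in $\J_F$, so
$$\epsilon_t=Ft\cdot\epsilon_{t^*s}\cdot Gt=\epsilon_{s\wedge t}=Fs\cdot\epsilon_{s^*t}\cdot Gs=\epsilon_s .$$
This says $Ft\cdot Gt=Ft\cdot Fx\cdot Gs$. Cancelling the section $Ft$ gives $Gt=Fx\cdot Gs$, and hence $Fg\cdot Gt=Ff\cdot Gs$.
\end{proof}

Here is the solution of Open Problem 1 of \cite{HST}.

\begin{theorem}\label{main}
For every stable system $\S$ in $\C$,
$$\Sect(\C,\S)=\Span_{\J_0}(\C,\S).$$
Consequently $\Sect(\C,\S)$ is a split restriction category, with $\overline{[s,f]}=[s,s]$. If $\S$ consists of monomorphisms, this is $\Span(\C,\S)$ with its usual restriction structure.
\end{theorem}

\begin{proof}
By Theorem \ref{SpanJ}, the congruence $\sim_{\J_0}$ forces $\Psi s\cdot\Phi s=1$, so it contains $\sim_{\rm a}$. Apply Lemma \ref{key} to the section pair $(\Phi,\Psi)$ of $\Sect(\C,\S)$. It yields a density class $\J$ such that $\sim_\J$ is contained in $\sim_{\rm a}$. Since $\J_0\subseteq\J$, also $\sim_{\J_0}$ is contained in $\sim_{\rm a}$.

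If $\S$ consists of monomorphisms, then $\Psi s\cdot\Phi s=1$ holds already in $\Span(\C,\S)$, and nothing is identified.
\end{proof}

To make Proposition \ref{calculus} fully explicit for $\Sect(\C,\S)$, it remains to describe $\J_0$. Call a morphism {\em elementary} if it is a pullback $b^*r$ of some $r\in\S$, where $v\cdot b$ factors through $v\cdot r$ for some $v\in\S$.

\begin{proposition}\label{explicit}
A morphism $s\in\S$ lies in $\J_0$ if, and only if, some finite composite of elementary morphisms factors through $s$.
\end{proposition}

\begin{proof}
Let $\K$ be the class of these composites. It contains the identities and, like the class of elementary morphisms, is stable under pullback. Let $\J$ consist of those $s\in\S$ through which a member of $\K$ factors. Lemma \ref{transport} gives $\K\subseteq\J_0$, and then (D2) gives $\J\subseteq\J_0$. It remains to show that $\J$ is a density class.

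Clearly $\J$ contains the isomorphisms, is stable under pullback and satisfies (D2). If $k=s\cdot h$ and $l=t\cdot g$ are in $\K$ and $s\cdot t$ is defined, then $k\cdot h^*l\in\K$ factors through $s\cdot t$. So $\J$ is closed under composition.

For (D3), let $s\cdot t\in\J$ with $s,t\in\S$. Some $k\in\K$ factors through $s^*(s\cdot t)$, which means that $s\cdot k$ factors through $s\cdot t$. Then $k^*t$ is elementary, and $k\cdot k^*t\in\K$ factors through $t$.
\end{proof}

The other density classes account for all the ways in which a restriction functor can identify domains of definition.

\begin{proposition}\label{trace}
Let $H:\Sect(\C,\S)\to\X$ be a restriction functor. Then $\J=\{s\in\S\mid He_s=1\}$ is a density class, $H$ factors through $\Span_\J(\C,\S)$ by a restriction functor, and
$$He_t\le He_s\iff t\le_\J s .$$
\end{proposition}

\begin{proof}
Put $F=H\Phi$. From $e_{f^*s}=\overline{e_s\cdot\Phi f}$ we get $He_{f^*s}=\overline{He_s\cdot Ff}$. Since $Ff$ is total, $\J$ is stable under pullback, and so $\J=\J_F$. Lemma \ref{key} gives the first two claims, and Theorem \ref{SpanJ} then gives ``$\Leftarrow$''. If $He_t\le He_s$, then $Ft=He_t\cdot Ft$ implies $He_s\cdot Ft=Ft$. Therefore $He_{t^*s}=\overline{Ft}=1$.
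\end{proof}

We call this $\J$ the {\em density class of} $H$.

\section{$\Sect$ as a left adjoint 2-functor}

We use the 2-categories of \cite[Section 7]{HST}. The objects of $\mathfrak{StableCat}$ are the pairs $(\C,\S)$. Its 1-cells are the functors that preserve the distinguished morphisms and their pullbacks. Its 2-cells are the natural transformations whose naturality squares at distinguished morphisms are pullbacks. The 2-category $\mathfrak{SplitRestCat}$ consists of split restriction categories, restriction functors, and natural transformations with total components. The 2-functor
$$\Total:\mathfrak{SplitRestCat}\longrightarrow\mathfrak{StableCat}$$
sends $\X$ to $(\Total(\X),\ReIso(\X))$.

For any density class $\J$, the functor $\Phi$ restricts to
$$\eta:\C\longrightarrow\Total(\Span_\J(\C,\S)).$$
This is a 1-cell of $\mathfrak{StableCat}$. Indeed, for $s\in\S$ the morphism $\Phi s$ has the restricted inverse $\Psi s$, and by (\ref{pbcrit}) the Beck-Chevalley property says that $\eta$ preserves pullbacks of $\S$-morphisms.

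\begin{theorem}\label{adjunction}
There is a 2-adjunction
$$\Sect\dashv\Total:\mathfrak{SplitRestCat}\longrightarrow\mathfrak{StableCat},$$
with unit $\eta$.
\end{theorem}

\begin{proof}
Let $\X$ be a split restriction category. We show that composition with $\eta$ is an isomorphism of categories
$$\mathfrak{SplitRestCat}(\Sect(\C,\S),\X)\cong\mathfrak{StableCat}((\C,\S),\Total(\X)).$$

Given a 1-cell $F:(\C,\S)\to\Total(\X)$, put $Gs=(Fs)^-$. By Theorem \ref{CLthm} and (\ref{pbcrit}), this gives a section pair $(F,G)$ with values in $\X$. Hence
$$H[s,f]=Ff\cdot(Fs)^-$$
defines a functor $\Sect(\C,\S)\to\X$ extending $F$. It is a restriction functor because $\overline{Ff\cdot(Fs)^-}=Fs\cdot(Fs)^-=He_s$. It is the only restriction functor extending $F$, because restricted inverses must be preserved.

Let $H,H'$ extend $F,F'$. A family of total morphisms $\alpha_A:FA\to F'A$ is natural from $H$ to $H'$ exactly when it is natural for all $\Phi f$ and all $\Psi s$. The first condition is naturality from $F$ to $F'$. For $s:D\to A$, the second reads
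$$\alpha_D\cdot(Fs)^-=(F's)^-\cdot\alpha_A .$$
By (\ref{pbcrit}), this says that the naturality square at $s$ is a pullback. So the 2-cells correspond bijectively as well.
\end{proof}

\begin{proposition}
For every density class $\J$, the functor $\eta$ is a localizing functor:
$$\Total(\Span_\J(\C,\S))\cong\C[\J^{-1}].$$
\end{proposition}

\begin{proof}
By Theorem \ref{SpanJ}, the total morphisms are the classes $[j,f]$ with $j\in\J$, and $\eta$ inverts $\J$. If $F:\C\to\D$ inverts $\J$, an extension of $F$ along $\eta$ must send $[j,f]$ to $Ff\cdot(Fj)^{-1}$. By (\ref{invariant}), all spans equivalent to $(j,f)$ have their first leg in $\J$. For a 2-cell $x:(j,f)\to(k,g)$ between such spans,
$$Ff\cdot(Fj)^{-1}=Fg\cdot Fx\cdot(Fj)^{-1}=Fg\cdot(Fk)^{-1}.$$
So the extension is well defined. It preserves composition since a pullback square $k\cdot f'=f\cdot k'$ with $k\in\J$ gives $(Fk)^{-1}\cdot Ff=Ff'\cdot(Fk')^{-1}$.
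\end{proof}

Thus $\Sect(\C,\S)$ is, by Theorem \ref{CLthm}, an ordinary category of partial maps in the category of fractions $\C[\J_0^{-1}]$.

\section{The comparison of $\Sect(\C,\S)$ with $\Par(\C,\S)$}

We recall the construction from \cite[Section 6]{HST}. Given $f:A\to D$ in $\C$ and $s:B\to D$, $v:D\to E$ in $\S$, the induced morphism
$$v^\star:A\times_DB\longrightarrow A\times_EB$$
is called a {\em conjugate} of $v$. The class $\S^\star$ consists of all existing pullbacks of conjugates. The category $\Par(\C,\S)$ is obtained from $\Span(\C,\S)$ by identifying spans joined by a 2-cell in $\S^\star$. It is a quotient of $\Sect(\C,\S)$ \cite[Lemma 3]{HST}, and $\S^\star\subseteq\S$ holds when $\S$ is weakly left cancellable \cite[Proposition 4]{HST}.

\begin{theorem}\label{ParSect}
If $\S^\star\subseteq\S$, in particular if $\S$ is weakly left cancellable, then $\S^\star\subseteq\J_0$ and
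$$\Par(\C,\S)=\Sect(\C,\S).$$
\end{theorem}

\begin{proof}
For $v:D\to E$ in $\S$, the diagonal $\delta:D\to D\times_ED$ is the conjugate obtained from $f=s=1$. Thus $\delta\in\S$. Its composite with a projection, which lies in $\S$, is the identity, so $\delta\in\J_0$ by (D3). Any conjugate $v^\star$ is the pullback of $\delta$ along the morphism $A\times_EB\to D\times_ED$ induced by $f$ and $s$. Hence $\S^\star\subseteq\J_0$. All 2-cells in $\S^\star$ are therefore $\J_0$-dense, and Theorem \ref{main} applies.
\end{proof}

So the localization of $\Sect(\C,\S)$ considered in \cite[Theorem 5]{HST} inverts only morphisms that are already invertible. Without the hypothesis of Theorem \ref{ParSect} the two categories can be far apart.

\begin{example}\label{cat}
In the category $\Cat$ of small categories, let $\S$ be the stable system of fully faithful isofibrations. We assume the Axiom of Choice. For $s:D\to A$ in $\S$, let ${\rm im}\,s$ be the full subcategory of $A$ on the objects in the image of $s$. It is replete, and every replete full subcategory arises in this way.

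The class $\J$ of those $\S$-morphisms that are surjective on objects clearly satisfies (D1) and (D2). If $s\cdot t\in\J$ with $s,t\in\S$, then $t$ is essentially surjective because $s$ is fully faithful. Being an isofibration, $t$ is surjective on objects, so (D3) holds too. All members of $\J$ are split epimorphisms, and so $\J=\J_0$. Accordingly, $t\le s$ means ${\rm im}\,t\subseteq{\rm im}\,s$.

The relation $\simeq$ is natural isomorphism. Indeed, $v\cdot a=v\cdot b$ with $v$ fully faithful gives $a\cong b$. Conversely, let $I$ be the category with two objects $0,1$ and exactly one morphism in each hom-set. Isomorphic functors $X\to B$ are the restrictions of one functor $X\times I\to B$ along the two evident sections of the projection $X\times I\to X$, and this projection lies in $\S$.

A section of $D\to{\rm im}\,s$ provides a dense 2-cell into $(s,f)$ from a span whose first leg is the inclusion of ${\rm im}\,s$. With Proposition \ref{calculus} we conclude: {\em a morphism $A\to B$ of $\Sect(\Cat,\S)$ is a replete full subcategory $U\subseteq A$ together with an isomorphism class of functors $U\to B$.}

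On the other hand, $I\to1$ lies in $\S$, so the diagonal $I\to I\times I$ lies in $\S^\star$. Its pullback along the constant functor $D\to I\times I$ with value $(0,1)$ is $\emptyset\to D$. Hence every $\S$-span receives a 2-cell in $\S^\star$ from the empty span, which is an $\S$-span. Therefore {\em all hom-sets of $\Par(\Cat,\S)$ are singletons.}
\end{example}

\begin{corollary}
The assignment $(\C,\S)\mapsto\Par(\C,\S)$ is not the object part of a left adjoint of $\Total:\mathfrak{SplitRestCat}\to\mathfrak{StableCat}$.
\end{corollary}

\begin{proof}
Otherwise $\Par(\C,\S)\cong\Sect(\C,\S)$ for all $(\C,\S)$, by Theorem \ref{adjunction}. Example \ref{cat} rules this out.
\end{proof}

\begin{remark}
The gap in \cite[Section 7]{HST} lies in the formula $\Par(F)[s,f]=[Fs,Ff]$, which need not be well defined. A 1-cell $F$ preserves pullbacks of $\S$-morphisms, but not necessarily the pullbacks of conjugates that make up $\S^\star$. The unit $\eta$ of Example \ref{cat} is such a 1-cell. By Theorems \ref{adjunction} and \ref{ParSect}, Theorem 6 of \cite{HST} is correct on the full sub-2-category of weakly left cancellable systems.
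\end{remark}

\section{Split range categories without orthogonality}

A {\em range category} \cite{CGH} is a restriction category in which each $f:A\to B$ also comes with $\widehat f:B\to B$, subject to
$$\begin{array}{ll}
{\rm(RR1)}\ \ \overline{\widehat f}=\widehat f,&\qquad{\rm(RR2)}\ \ \widehat f\cdot f=f,\\[2pt]
{\rm(RR3)}\ \ \widehat{\bar g\cdot f}=\bar g\cdot\widehat f,&\qquad{\rm(RR4)}\ \ \widehat{g\cdot\widehat f}=\widehat{g\cdot f}.
\end{array}$$
By (RR2), split epimorphisms have range $1$. By (RR3), each restriction idempotent is then its own range. By (RR4), $\widehat{g\cdot f}=\widehat g$ whenever $\widehat f=1$.

\begin{definition}
For a density class $\J$, a morphism $p:X\to Y$ is {\em $\J$-surjective} if $p^*t\le_\J p^*r$ implies $t\le_\J r$, for all $r,t\in\S$ with codomain $Y$.
\end{definition}

\begin{lemma}\label{surj}
Let $H$ be a restriction functor from $\Sect(\C,\S)$ to a range category, with density class $\J$. If $H\Phi p$ has range $1$, then $p$ is $\J$-surjective.
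\end{lemma}

\begin{proof}
If $p^*t\le_\J p^*r$, then (\ref{rules}) and Proposition \ref{trace} give
$$He_r\cdot He_t\cdot H\Phi p=He_t\cdot H\Phi p.$$
Taking ranges with (RR3) yields $He_r\cdot He_t=He_t$, that is, $t\le_\J r$.
\end{proof}

The next proof follows \cite{CGH} in viewing the range of a morphism as the least restriction idempotent that fixes it.

\begin{theorem}\label{range}
The restriction category $\Span_\J(\C,\S)$ admits a range structure if, and only if, for every $f$ in $\C$ there are $j\in\J$, $m\in\S$ and a $\J$-surjective $p$ with
$$f\cdot j=m\cdot p .$$
In that case $e_m$ serves as the range of $[s,f]$.
\end{theorem}

\begin{proof}
For every span $(s,f)$ we have $e_r\cdot[s,f]=[s\cdot f^*r,f\cdot f^*r]$. By (\ref{invariant}) and Lemma \ref{order}(3), and since 2-cells in $\J$ are dense,
\begin{equation}\label{fix}
e_r\cdot[s,f]=[s,f]\iff f^*r\in\J .
\end{equation}

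Suppose that there is a range structure. By (RR1), $\Phi f$ has range $e_m$ for some $m\in\S$. By (RR2) and (\ref{fix}), $j=f^*m$ lies in $\J$. Let $f\cdot j=m\cdot p$ be the pullback square. Then $\Phi p=\Psi m\cdot\Phi f\cdot\Phi j$ with $\Phi j$ invertible, and so
$$\widehat{\Phi p}=\widehat{\Psi m\cdot\Phi f}=\widehat{\Psi m\cdot e_m}=\widehat{\Psi m}=1.$$
Lemma \ref{surj}, applied to the projection onto $\Span_\J(\C,\S)$, shows that $p$ is $\J$-surjective.

Conversely, assume that the factorizations exist. Since $[s,f]=[s\cdot j,f\cdot j]$, each morphism $\varphi$ has a representative $(s,f)$ with $f=m\cdot p$, where $m\in\S$ and $p$ is $\J$-surjective. The morphism $f^*r=p^*(m^*r)$ lies in $\J$ exactly when $m^*r$ does. So (\ref{fix}) becomes
$$e_r\cdot\varphi=\varphi\iff e_m\le e_r .$$
Hence $\widehat\varphi:=e_m$ depends only on $\varphi$, and (RR1) and (RR2) hold.

(RR3) For $r,t\in\S$ with the same codomain as $f$, (\ref{fix}) gives
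\begin{align*}
\widehat{e_t\cdot\varphi}\le e_r&\iff(f\cdot f^*t)^*r\in\J\iff p^*m^*t\le p^*m^*r\\
&\iff m^*t\le m^*r\iff m\wedge t\le r\iff e_t\cdot\widehat\varphi\le e_r .
\end{align*}

(RR4) Let $\psi:B\to C$, and let $e$ be a restriction idempotent on $C$. Put $c=\overline\psi$ and $d=\overline{e\cdot\psi}$, so that $d\le c$ and $e\cdot\psi=\psi\cdot d$. For any $\chi:A\to B$ we claim
$$e\cdot\psi\cdot\chi=\psi\cdot\chi\iff d\cdot\chi=c\cdot\chi\iff c\cdot\widehat\chi\le d.$$
In the first equivalence, ``$\Leftarrow$'' follows by composing with $\psi$. For ``$\Rightarrow$'', (R4) gives $d\cdot\chi=\chi\cdot\overline{e\cdot\psi\cdot\chi}=\chi\cdot\overline{\psi\cdot\chi}=c\cdot\chi$. The middle condition says that $d$ fixes $c\cdot\chi$, so the second equivalence follows from (RR3). The last condition is the same for $\chi=\varphi$ and $\chi=\widehat\varphi$, because $\widehat{e_m}=e_m$. Thus $\psi\cdot\varphi$ and $\psi\cdot\widehat\varphi$ are fixed by the same restriction idempotents and have the same range.
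\end{proof}

Let $\mathfrak{FactCat}$ be the 2-category of triples $(\C,\P,\S)$, where $\S$ is a stable system and $\P$ is {\em any} class such that every morphism has the form $m\cdot p$ with $m\in\S$ and $p\in\P$. Its 1-cells are those of $\mathfrak{StableCat}$ that also preserve the classes $\P$, and its 2-cells are as before. It contains the 2-category $\mathfrak{StableFact}$ of \cite{HST} as a full sub-2-category. The latter is given by the orthogonal factorization systems $(\P,\S)$ that are {\em relatively stable}, meaning that $\P$ is stable under pullback along $\S$-morphisms.

Let $\mathfrak{SplitRangeCat}$ consist of the split range categories, the range-preserving restriction functors, and the total natural transformations. For a split range category $\X$, let $\RaSur(\X)$ be the class of total morphisms with range $1$. By \cite[Theorem 4.7]{CGH}, $(\RaSur(\X),\ReIso(\X))$ is a factorization system in $\Total(\X)$. So we have a 2-functor
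$$\Total:\mathfrak{SplitRangeCat}\longrightarrow\mathfrak{FactCat}.$$

For $(\C,\P,\S)$ in $\mathfrak{FactCat}$, consider the density classes $\J$ for which all members of $\P$ are $\J$-surjective. They include $\S$ and are closed under intersection. We denote the least one by $\J_\P$.

\begin{theorem}\label{rangeadj}
For every $(\C,\P,\S)$ in $\mathfrak{FactCat}$, the category $\Span_{\J_\P}(\C,\S)$ is a split range category, and this construction is left 2-adjoint to $\Total$. If $(\P,\S)$ is a relatively stable orthogonal factorization system, then
$$\Span_{\J_\P}(\C,\S)=\RaPar(\C,\S).$$
\end{theorem}

\begin{proof}
Theorem \ref{range} provides the range structure and shows $\widehat{\Phi p}=1$ for $p\in\P$. So $\eta$ is a 1-cell of $\mathfrak{FactCat}$.

Let $\X$ be a split range category and $F:(\C,\P,\S)\to\Total(\X)$ a 1-cell. By Theorem \ref{adjunction}, $F$ extends uniquely to a restriction functor $H$ on $\Sect(\C,\S)$. By Lemma \ref{surj}, the density class of $H$ contains $\J_\P$. Hence $H$ factors through $\Span_{\J_\P}(\C,\S)$, by Proposition \ref{trace}. For $f=m\cdot p$ with $m\in\S$ and $p\in\P$, the morphisms $(Fs)^-$, $Fp$ and $(Fm)^-$ all have range $1$. Therefore
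$$\widehat{H[s,f]}=\widehat{Fm}=\widehat{Fm\cdot(Fm)^-}=He_m ,$$
so the induced functor preserves ranges. The projection from $\Sect(\C,\S)$ is full and bijective on objects, so the bijection on 2-cells is inherited from Theorem \ref{adjunction}.

For the last claim, recall from \cite[Section 8]{HST} that $\RaPar(\C,\S)$ identifies spans joined by a 2-cell in $\S^\circ$. Here $\S^\circ$ is the least pullback-stable class between $\S^\star$ and $\S$ with the following property: if $x\cdot q=p\cdot y$ with $p,q\in\P$, $x\in\S$ and $y$ in the class, then $x$ is in the class.

Since $\S$ is now weakly left cancellable, Theorem \ref{ParSect} gives $\S^\star\subseteq\J_\P$. If $x\cdot q=p\cdot y$ as above with $y\in\J_\P$, then $y$ factors through $p^*x$. So $p^*x\in\J_\P$, and $x\in\J_\P$ because $p$ is $\J_\P$-surjective. Thus $\S^\circ\subseteq\J_\P$, and $\Span_{\J_\P}(\C,\S)$ is a quotient of $\RaPar(\C,\S)$.

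Conversely, by \cite[Theorem 7]{HST}, $\RaPar(\C,\S)$ is a range category with restriction (\ref{bar}), in which $\Phi p$ has range $1$ for $p\in\P$. By Lemma \ref{surj} and Proposition \ref{trace}, the projection $\Sect(\C,\S)\to\RaPar(\C,\S)$ factors through $\Span_{\J_\P}(\C,\S)$. The two congruences therefore agree.
\end{proof}

\begin{example}
In Example \ref{cat}, let $\P$ be the class of essentially surjective functors. Every functor factors through its essential image, and the members of $\P$ are $\J_0$-surjective. So $\J_\P=\J_0$, and $\Sect(\Cat,\S)$ is itself a split range category. This case is not covered by \cite{HST}. Indeed, the composite $1\to I\to1$ shows that $\S$ is not weakly left cancellable, so $\S$ is not the right class of an orthogonal factorization system.
\end{example}

Unlike the passage to $\Par$, the passage to $\RaPar$ can be proper in the orthogonal setting.

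\begin{example}
Let $\C$ be $\mathsf{Set}$ with a new terminal object $\top$ freely adjoined. Let $\S$ consist of all maps of sets, $1_\top$, and $z:\emptyset\to\top$. Let $\P$ consist of the isomorphisms and the morphisms $X\to\top$ with $X$ a non-empty set. Every morphism lies in $\P$ or in $\S$. A commutative square from a non-invertible member of $\P$ to a member of $\S$ can only end in $1_\top$. The pullback of $X\to\top$ along $z$ is $1_\emptyset$. So $(\P,\S)$ is a relatively stable orthogonal factorization system.

The class $\S\setminus\{z\}$ satisfies (D1)--(D3), and so $z\notin\J_0$. However, $\emptyset\to1$ is elementary, being the pullback of one point $1\to2$ along the other. It is also the pullback of $z$ along the $\P$-morphism $1\to\top$. Hence $z\in\J_\P$, and $\RaPar(\C,\S)\neq\Sect(\C,\S)$.
\end{example}

\section{Epilogue: The maximality of $\Sect(\C,\S)$}

Since $\Sect(\C,\S)$ is already a restriction category, one may ask whether even fewer identifications of spans would do. Under weak left cancellation they would not.

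\begin{proposition}
Let $\S$ be weakly left cancellable. Then every quotient of $\Span(\C,\S)$ by a congruence for which {\em(\ref{bar})} defines a restriction structure is a quotient of $\Sect(\C,\S)$.
\end{proposition}

\begin{proof}
Let $s\in\S$ have kernel pair $(u,w)$ and diagonal $\delta$. From $u\cdot\delta=1$ we get $\delta\in\S$ and $\Psi\delta\cdot\Psi u=1$. In the given quotient, (R4) yields
$$\Phi\delta=\Phi\delta\cdot\Psi\delta\cdot\Psi u=\overline{\Psi\delta}\cdot\Psi u=\Psi u\cdot\overline{\Psi\delta\cdot\Psi u}=\Psi u .$$
Therefore $\Psi s\cdot\Phi s=\Phi w\cdot\Psi u=\Phi(w\cdot\delta)=1$.
\end{proof}

The hypothesis cannot be omitted. For the surjections of $\mathsf{Set}$, identify two spans when they induce the same relation. Then every $e_s$ is an identity, so (\ref{bar}) defines the trivial restriction structure. But $\Psi s\cdot\Phi s$ is the kernel relation of $s$, which is the identity only when $s$ is bijective.

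\end{document}
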